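\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,esint,enumitem}
\numberwithin{equation}{section}
\def\RR{\mathbb R}\def\MM{\mathbb M}\def\GG{\mathbb G}\def\EE{\mathbb E}
\def\H{\mathcal H}\def\L{\mathcal L}\def\C{\mathcal C}\def\eps{\varepsilon}
\def\i{\mathrm i}\def\PP{\boldsymbol\Psi}\def\spt{\operatorname{spt}}
\def\inte{\operatorname{int}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]

\title[Homogenization with convex growth]{Failure and validity of homogenization for integrals with convex growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Homogenization, convex growth, lower semicontinuity, Lipschitz truncation, Kakeya configurations}

\begin{document}
\begin{abstract}
We show that the restriction on the coercivity exponent in homogenization with two-sided convex growth cannot be removed. For every $1<p<2$ there is, in high dimension, a $p$-coercive polyconvex integrand with convex growth whose integral is not weakly lower semicontinuous. For every $p>1$ there is a convex random integrand with convex growth for which the homogenization formula fails. In the other direction, we prove periodic homogenization at the critical exponent $p=d-1$.
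\end{abstract}
\maketitle

\section{Introduction}

Fix integers $m,d\ge1$, an exponent $p\in]1,\infty[$ and a bounded Lipschitz domain $\Omega\subset\RR^d$. We consider on $W^{1,p}(\Omega;\RR^m)$ the functionals
\[
I_\eps(u):=\int_\Omega W\Big(\frac x\eps,\nabla u(x)\Big)dx .
\]
The Borel integrand $W:\RR^d\times\MM^{m\times d}\to[0,\infty]$ is periodic, or stationary and random, in its first variable. It is $p$-coercive and has \emph{convex growth}, i.e., it lies between multiples of $G$ and $1+G$ for some convex function $G$.

When $G=|\cdot|^p$, the $\Gamma$-limit is given for every $p$ by the cell formula of Braides and M\"uller \cite{Br,Mu87}. For a general $G$, which may be anisotropic or take the value $\infty$, the vectorial theory requires a large exponent. The assumption is $p>d$ in \cite{Mu87} for convex $W$, in \cite{AM,AMZ} for nonconvex $W$, and in \cite{DG} for random $W$. Ruf and Sch\"affner \cite{RS} lowered it to $p>d-1$ for convex random $W$.

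It is tempting to regard this restriction as technical. It serves to obtain a uniform estimate when boundary values are changed. It is not needed for convex integrands which behave well under truncation \cite{RS}, and convex growth rules out the Lavrentiev phenomenon on star-shaped domains. Moreover, the classical counterexamples for small $p$, to lower semicontinuity \cite{BM,Ma} or to the div-curl lemma \cite{BC}, exploit a gap between the lower and the upper bound. To our knowledge no counterexample with convex growth was available.

In this paper we prove that a restriction is necessary. The homogenization theorem of \cite{AM,AMZ} is false without it, even when $W$ is independent of $x$ and is the sum of a convex function and a null Lagrangian (Theorem~\ref{T1}). The stochastic theorems of \cite{DG,RS} are false for every fixed $p$ in high dimension (Theorem~\ref{T2}). We complement these results by proving homogenization at $p=d-1$, which covers quadratic coercivity in dimension three (Theorem~\ref{T3}).

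The idea of the counterexample is as follows. A quadratic null Lagrangian is the divergence of a flux. We carry this flux to infinity along polygonal paths whose sides become longer and sparser. To be dominated by a \emph{convex} function of finite mean, the associated bilinear form must be small on gradients taken at any two \emph{different} points. This is easy along a side, but a corner costs as much as the flux itself. We make the corners cheap by letting the paths carry a wave which focuses at each corner and is dispersed elsewhere. Thin tubes carrying flux go back to \cite{Ma}. The use of wave packets which overlap at one place and separate at another is inspired by Fefferman \cite{Fe}, and our family of lines is a digit construction of the kind familiar in the arithmetic Kakeya problem \cite{KT}. The proof of Theorem~\ref{T3} rests on a Lipschitz truncation in the tradition of \cite{AF}. As in \cite{Mu99}, it is built from mollifications, so that convex constraints are preserved.

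\subsection*{Outline of the paper}
Sect.~\ref{S2} contains the three theorems and the two propositions on which they rest. In Sect.~\ref{S3} we construct the growth function, the null Lagrangian and the wave. Propositions~\ref{P1} and~\ref{P2} are proved in Sects.~\ref{S4} and~\ref{S5}. The counterexamples are deduced in Sect.~\ref{S6} and the homogenization theorem in Sect.~\ref{S7}. Three standard facts are recalled in the Appendix.

\section{Main results}\label{S2}

Let $Y:=]0,1[^d$, and let $\GG$ be the effective domain of $G:\MM^{m\times d}\to[0,\infty]$. We use the following conditions:
\begin{enumerate}[leftmargin=3em]
\item[(C)] $G$ is convex and Borel measurable, and $0\in\inte(\GG)$;
\item[(H$_1$)] $c_1G(\xi)\le W(x,\xi)\le c_2(1+G(\xi))$ for some $c_1,c_2>0$;
\item[(H$_2$)] $c|\xi|^p\le W(x,\xi)$ for some $c>0$;
\item[(H$_3$)] $W$ is $1$-periodic in $x$ and periodically ru-usc, i.e., there are a $1$-periodic $a\in L^1_{\rm loc}(\RR^d;]0,\infty[)$ and a nonincreasing $\Delta:[0,1[\to[0,\infty]$, with $\Delta(t)\to0$ as $t\to1$, such that
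\[
W(x,t\xi)\le W(x,\xi)+\Delta(t)\big(a(x)+W(x,\xi)\big).
\]
\end{enumerate}

\begin{remark}
A function satisfying (C) satisfies the three conditions imposed on the growth in \cite{AMZ}. Conversely, by Carath\'eodory's theorem, the growth functions of \cite{AMZ} are comparable to their convex envelopes up to additive and multiplicative constants.
\end{remark}

For periodic $W$ we set
\[
\H W(\xi):=\inf_{k\ge1}\ \inf_{\varphi\in W^{1,p}_0(kY;\RR^m)}\fint_{kY}W(x,\xi+\nabla\varphi)dx,\qquad
\widehat{\H W}(\xi):=\liminf_{t\to1^-}\H W(t\xi).
\]
We denote by $I_-$ and $I_+$ the $\Gamma$-liminf and the $\Gamma$-limsup of $\{I_\eps\}_{\eps>0}$ for the strong topology of $L^p$. For $p>d$, the theorem of \cite{AMZ} gives $I_-=I_+=\int_\Omega\widehat{\H W}(\nabla\,\cdot\,)dx$ under the conditions above.

We call $G$ a \emph{regular Young function} if it is finite, nonnegative, convex and even, and if for some $1<r<P$
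\[
G(t\xi)\le\max\{t^r,t^P\}\,G(\xi)\quad\text{for all }t\ge0\text{ and all }\xi .
\]
This is the most favourable class of anisotropic growths, since both $G$ and its conjugate are doubling. Our main result is that homogenization fails within it.

\begin{theorem}\label{T1}
Let $1<p<2$. There are integers $d,m$, a regular Young function $G$, a linear combination $\mathcal N$ of $2\times2$ minors and a constant $C_0$ such that the polyconvex integrand $W:=G+\mathcal N+C_0$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $W$ satisfies {\rm(H$_1$), (H$_2$), (H$_3$)}, and $\H W=\widehat{\H W}=W$.
\item For every $\Omega$ there are $u_\eps\in C^1(\overline\Omega;\RR^m)$ with $u_\eps\rightharpoonup0$ in $W^{1,p}$ and
\[
\lim_{\eps\to0}\int_\Omega W(\nabla u_\eps)dx<|\Omega|\,W(0).
\]
\end{enumerate}
In particular $I_+(0)<|\Omega|\,\widehat{\H W}(0)$.
\end{theorem}

\begin{theorem}\label{T2}
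Let $1<p<\infty$. There are integers $d,m$, a regular Young function $G$, a bounded stationary ergodic field $b:\RR^d\to\MM^{m\times d}$ and a constant $C_0$ such that the convex integrand $W(x,\xi):=G(\xi)+b(x):\xi+C_0$ satisfies {\rm(H$_1$)} and {\rm(H$_2$)} with deterministic constants and, for every $\Omega$, almost surely
\[
I_+(0)<|\Omega|\,\liminf_{L\to\infty}\ \inf_{\varphi\in W^{1,p}_0(LY;\RR^m)}\fint_{LY}W(x,\nabla\varphi)dx .
\]
\end{theorem}

We say that $\Omega$ is strongly star-shaped if, after a translation, $\overline\Omega\subset\lambda\Omega$ for all $\lambda>1$. Convex domains are examples.

\begin{theorem}\label{T3}
Let $d\ge3$ and $p\ge d-1$, and let $\Omega$ be strongly star-shaped. If {\rm(C), (H$_1$), (H$_2$), (H$_3$)} hold, then for all $u\in W^{1,p}(\Omega;\RR^m)$
\[
I_-(u)=I_+(u)=\int_\Omega\widehat{\H W}(\nabla u)dx .
\]
\end{theorem}

The point of Theorem~\ref{T3} is the case $p=d-1$, where the Sobolev embedding on spheres used in \cite{RS} is not available.

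Theorems~\ref{T1} and~\ref{T2} are consequences of the following failure of the div-curl lemma.

\begin{proposition}\label{P1}
Let $p,q>1$ with $\frac1p+\frac1q>1$. There are integers $d,m$, regular Young functions $G_1,G_2$ on $\MM^{m\times d}$, a bilinear form $B(\xi,\zeta)$ which is a linear combination of $2\times2$ minors of $\binom\xi\zeta$, and a stationary ergodic field $(U,V):\RR^d\to\RR^m\times\RR^m$ of class $C^1$, such that for some $C,\alpha>0$:
\begin{enumerate}[label=(\roman*)]
\item $|\xi|^p\le CG_1(\xi)$ and $|\zeta|^q\le CG_2(\zeta)$;
\item $|B(\xi,\zeta)|\le C\big(G_1(\xi)+G_2(\zeta)\big)^{1-\alpha}$;
\item $\EE\big[|U|+|V|+G_1(\nabla U)+G_2(\nabla V)\big]<\infty$ and $\EE\,B(\nabla U,\nabla V)>0$.
\end{enumerate}
\end{proposition}

Theorem~\ref{T3} is a consequence of the following truncation result.

\begin{proposition}\label{P2}
Let $d\ge3$, and let $G$ satisfy {\rm(C)} and $|\cdot|^{d-1}\le C(1+G)$. Let $\xi\in\overline\GG$, and let $u_k\in W^{1,d-1}(Y;\RR^m)$ tend to $0$ in $L^{d-1}$ with $\sup_k\int_YG(\xi+\nabla u_k)dx<\infty$. Then, for all $t\in]0,1[$ and $\delta>0$, there are a subsequence and $\varphi_k\in W^{1,\infty}_0(Y;\RR^m)$ such that
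\[
\int_{\{\nabla\varphi_k\ne\nabla u_k\}}\Big(1+G\big(t(\xi+\nabla\varphi_k)\big)\Big)dx\le\delta .
\]
\end{proposition}

\begin{remark}
The dimension produced by our construction is very large, and we have not tried to reduce it. We do not determine the exact threshold. In particular, we do not settle the case $d=3$, $1<p<2$, and we have no periodic counterexample with $p\ge2$.
\end{remark}

\section{Preliminaries}\label{S3}

\subsection{Growth functions adapted to a family of sets}

\begin{lemma}\label{L1}
Let $B$ be a bilinear form on $\MM^{m\times d}$ and let $p,q>1$. Let $\{\C_\nu\}$ and $\{\C'_\mu\}$ be countable families of nonempty convex symmetric sets, with weights $M_\nu,M'_\mu\ge1$ such that $\sum M_\nu^{-\epsilon}+\sum (M'_\mu)^{-\epsilon}<\infty$ for all $\epsilon>0$. Assume that, for some $C,\beta>0$ and all $\xi\in\C_\nu$, $\zeta\in\C'_\mu$,
\begin{gather}
|\xi|^p\le CM_\nu^{1-\beta},\qquad|\zeta|^q\le C(M'_\mu)^{1-\beta},\label{size}\\
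|B(\xi,\zeta)|\le C\max\{M_\nu,M'_\mu\}^{1-\beta}.\label{pair}
\end{gather}
Then there are regular Young functions $G_1,G_2$ satisfying {\rm(i)} and {\rm(ii)} of Proposition~\ref{P1}, and an integer $P$, such that for all finite sums with $\theta_\nu\ge0$
\begin{equation}\label{Gup}
G_1(\xi)\le2\sum M_\nu(\theta_\nu+\theta_\nu^P)\quad\text{if }\xi\in\sum\theta_\nu\C_\nu ,
\end{equation}
and likewise for $G_2$.
\end{lemma}

\begin{proof}
Adding the unit ball with weight $1$ to both families preserves the hypotheses. Decrease $\beta$ so that $P:=4/\beta$ is an integer and $r:=(1-\beta/2)^{-1}\le p,q\le P$. Define
\[
G_1(\xi):=\inf\Big\{\sum M_\nu(\theta_\nu^r+\theta_\nu^P):\ \xi\in\sum\theta_\nu\C_\nu\Big\},
\]
and define $G_2$ in the same way. These are regular Young functions, and \eqref{Gup} holds.

If $S\ge\sum M_\nu(\theta_\nu^r+\theta_\nu^P)$, then $\theta_\nu\le(S/M_\nu)^{1/s}$ for every $s\in[r,P]$. Taking $s=p$ gives $|\xi|\le CS^{1/p}\sum M_\nu^{-\beta/p}$, which proves (i).

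Now let $S$ bound the sums for both $\xi$ and $\zeta$. Take $s=r$ for the index with the larger weight and $s=P$ for the other one. This gives
\[
\theta_\nu\theta'_\mu\max\{M_\nu,M'_\mu\}^{1-\beta}\le S^{1-\beta/4}(M_\nu M'_\mu)^{-\beta/4}.
\]
Summing over $\nu$ and $\mu$, we obtain (ii) with $\alpha=\beta/4$.
\end{proof}

\subsection{A null Lagrangian}
Let $n\ge3$ and $d:=5n+1$. Points of $\RR^d$ are written $X=(s,(x_l,y_l,z_l)_{1\le l\le n})$ with $s,x_l\in\RR$ and $y_l,z_l\in\RR^2$. We identify $\mathbb C$ with $\RR^2$ and set
\[
\L_l:=\partial_{x_l}-\i\,\nabla_{y_l}\!\cdot\nabla_{z_l}.
\]
For two complex covectors $\nabla f,\nabla g$ and a variable $v$, let $\{f,g\}_v:=\partial_vf\,\overline{\partial_sg}-\partial_sf\,\overline{\partial_vg}$. For the gradients of $\mathbb C^3$-valued maps $U=(U_0,U_1,U_2)$ and $V=(V_0,V_1,V_2)$, let
\[
B_l(\nabla U,\nabla V):=\operatorname{Re}\Big(\i\{U_0,V_0\}_{x_l}+\sum_{r=1}^2\big(\{U_r,V_0\}_{y_l^r}-\{U_0,V_r\}_{z_l^r}\big)\Big).
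\]
This is a linear combination of real $2\times2$ minors.

\begin{lemma}\label{L2}
Let $u,\tau$ be smooth with $\partial_su=\i u$ and $\partial_s\tau=\i\tau$. Set $U:=(u,\nabla_{z_l}u)$ and $V:=(\tau,\nabla_{y_l}\tau)$. Then, for all points $X$ and $X'$,
\[
B_l\big(\nabla U(X),\nabla V(X')\big)=\operatorname{Re}\big(\L_lu(X)\,\overline{\tau(X')}+u(X)\,\overline{\L_l\tau(X')}\big).
\]
\end{lemma}

\begin{proof}
If $\partial_sf=\i f$ and $\partial_sg=\i g$, then $\{f,g\}_v=-\i(\partial_vf\,\overline g+f\,\overline{\partial_vg})$. Insert this in $B_l$. The terms $\partial_{z_l^r}u\,\overline{\partial_{y_l^r}\tau}$ cancel, and the remaining ones give the formula.
\end{proof}

\subsection{A wave with a sequence of foci}
Fix an integer $\gamma\ge40$. Set $N_j:=2^{\gamma^{j+1}}$ for $j\ge0$, so that $N_j=N_{j-1}^\gamma$, and for $j\ge1$ set
\[
\delta_j:=\frac1{N_jN_{j-1}},\qquad\ell_j:=N_{j-1}^4,\qquad t_j:=N_j^3,\qquad\Lambda_j:=N_j^8 .
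\]
Let $e_j:=(1,0)$ for even $j$ and $e_j:=(0,1)$ for odd $j$. Fix a depth $J\ge4$. To each of the $Z:=N_1\cdots N_J$ strings of integer digits $a=(a_1,\dots,a_J)$, $0\le a_j<N_j$, we attach a line and its slope:
\[
Y_a(x):=\sum_ja_j\delta_j(x-t_j)e_j,\qquad\eta_a:=\sum_ja_j\delta_je_j .
\]
At $x=t_j$ the digit $a_j$ is invisible, so the lines meet in groups of $N_j$. The slopes are distinct, they satisfy $|\eta_a|\le1$, and they belong to $\delta_J\mathbb Z^2$. Let $\psi$ be real, smooth and supported in the unit disc, with $\int\psi^2=1$. For $(x,y,z)\in\RR\times\RR^2\times\RR^2$ define
\[
\Psi(x,y,z):=\sum_ae^{\i\eta_a\cdot z}\,\psi\big(y-Y_a(x)\big),\qquad\Psi^*:=\sum_{|\beta|\le d+3}|\partial^\beta\Psi| .
\]
Then $\Psi$ is periodic in $z$ and $(\partial_x-\i\nabla_y\!\cdot\nabla_z)\Psi=0$. We write $\langle f\rangle(x):=Z^{-1}\int\fint f\,dz\,dy$, the mean being taken over a period. From here to the end of Sect.~\ref{S4}, constants may depend on $n$ and $\gamma$, but not on $J$ or on the running indices.

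\begin{lemma}\label{L3}
We have $\langle\Psi^*\rangle\le C$ and $\langle|\Psi|^2\rangle=1$. Moreover, for $2\le j\le J$:
\begin{enumerate}[label=(\alph*)]
\item if $|x|\le2\Lambda_j$, then $\Psi^*\le CN_j^2$;
\item if $|x-t_j|\le2\ell_j$, then $\Psi^*\le CN_j$ and $\langle\Psi^*\rangle\le C(1+|x-t_j|)N_j^{-1}\log N_j$;
\item if $|x-t_j|\ge\ell_j$ and $|x|\le2\Lambda_j$, then $|\Psi|\le CN_j/N_{j-1}$;
\item if $j<J$, $|x-t_j|\ge\ell_j$ and $|x|\le2\Lambda_{j+1}$, then
\[
|\Psi|\,\min\Big\{1,\frac{1+|x-t_{j+1}|}{t_{j+1}}\Big\}\le C\frac{N_j}{N_{j-1}} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first two assertions follow from the triangle inequality and from orthogonality in $z$. We say that $a$ contributes at $(x,y)$ if $|y-Y_a(x)|\le1$.

Let $|x|\le2\Lambda_j$, and suppose that the last digit in which $a$ and $a'$ differ has index $r>j$. This digit adds to $Y_a-Y_{a'}$ a vector of length at least $\delta_rt_r/2\ge N_r$. The earlier digits add at most $3\Lambda_{r-1}\le N_r/2$. Hence
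\begin{equation}\label{sep}
\text{for }|x|\le2\Lambda_j,\text{ all contributing strings have the same digits of index }>j .
\end{equation}
Since $N_1\cdots N_j\le N_j^2$, we get (a).

Let $|x-t_j|\le2\ell_j$. Suppose that $a$ and $a'$ agree beyond $j$, and that the first digit in which they differ has index $r<j$. In the direction $e_r$ this digit adds at least $\delta_rt_j/2$. The digits of index $r+2,r+4,\ldots<j$ add at most $4t_j/N_{r+1}$, and the digit $j$ adds at most $2N_{j-1}^3$. Each of these two numbers is less than $\delta_rt_j/8$, and $\delta_rt_j\ge N_j^2$. So the contributing strings differ only in $a_j$, and $\Psi^*\le CN_j$.

It also follows that, at fixed $(x,y)$, each $\partial^\beta\Psi$ is a unimodular factor times $\sum_{a_j}f(a_j)e^{\i a_j\theta}$, where $\theta:=\delta_je_j\cdot z$ and $f$ has supremum and total variation at most $C$. Summation by parts bounds this sum by $C\min\{N_j,|\sin(\theta/2)|^{-1}\}$, whose mean is at most $C\log N_j$. There are $Z/N_j$ groups of strings, and each contributes on a set of $y$ of area at most $C(1+|x-t_j|)$. This proves (b).

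For (c) and (d), there are at most $N_{j-1}^2$ choices for the digits of index less than $j$. Once these and the digits beyond $j+1$ are fixed, $a_j$ and $a_{j+1}$ move $Y_a$ in orthogonal directions. So, for $r\in\{j,j+1\}$, the digit $a_r$ takes at most
\[
m_r:=\min\Big\{N_r,\ 1+\frac2{\delta_r|x-t_r|}\Big\}
\]
values. If $|x-t_j|\ge\ell_j$, then $m_j\le3N_j/N_{j-1}^3$. Together with \eqref{sep}, this gives (c). It also gives (d), because $m_{j+1}\le t_{j+1}$ and $(m_{j+1}-1)|x-t_{j+1}|\le2t_{j+1}$.
\end{proof}

\section{Proof of Proposition~\ref{P1}}\label{S4}

Since $\frac1p+\frac1q>1$, there are $\vartheta\in]-1,1[$ and $\rho\in]0,1[$ with
\begin{equation}\label{theta}
p(1+\vartheta)<2-2\rho,\qquad q(1-\vartheta)<2-2\rho .
\end{equation}
Choose $\gamma\ge40/\rho$, and then $n\ge1+80(p+q)\gamma/\rho$. Set
\[
\PP(X):=e^{\i s}\prod_l\Psi(x_l,y_l,z_l),\qquad\PP^*(X):=\prod_l\Psi^*(x_l,y_l,z_l).
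\]
Then $\L_l\PP=0$ for every $l$. We write $[f]$ for $Z^{-n}$ times the integral of $f$ in $(x,y)$, averaged over a period in $(s,z)$.

\subsection*{Step 1: A flux along a polygonal path}
Write each $k\ge1$ as $k=(j-3)n+l$ with $j=j(k)\ge3$ and $1\le l=l(k)\le n$. When $k$ is given, $j$ and $l$ denote these two numbers. The $k$-th \emph{corner} is the point $(t_{j_1},\dots,t_{j_n})\in\RR^n$ whose \emph{levels} are $j_{l'}=j$ for $l'\le l$ and $j_{l'}=j-1$ for $l'>l$. The corner $0$ has all levels equal to $2$. The corners $k-1$ and $k$ differ only in the coordinate $x_l$. The last corner we use has index $k_J:=(J-2)n$.

Let $\Xi_k:=\prod_{l'\ne l}N_{j_{l'}}$. Then $\Xi_k\ge N_{j-1}^{n-1}$, so by the choice of $n$
\begin{equation}\label{Xi}
N_j^{20(p+q)}\le\Xi_k^{\rho/4},\qquad\Xi_k\le\Xi_{k+1}\le N_j\Xi_k .
\end{equation}

Let $g\ge0$ be smooth and supported in $[-1,1]$, with $\int g=1$. Let $0\le\chi\le1$ be smooth, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. With the levels of the $k$-th corner, define the following functions of $x\in\RR^n$:
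\[
g_k:=\prod_{l'}g(x_{l'}-t_{j_{l'}}),\qquad
\omega_k:=\prod_{l'}\chi\Big(\frac{x_{l'}-t_{j_{l'}}}{\ell_{j_{l'}}}\Big),\qquad
f_k:=\int_{-\infty}^{x_l}(g_{k-1}-g_k)\,dx_l .
\]
Let $\phi_k$ be the product $\omega_k$ with its $l$-th factor replaced by $\chi(x_l/\Lambda_j)$. The same replacement in $\omega_{k-1}$ also gives $\phi_k$.

We have $\phi_k=1$ near $\spt f_k$, and $\phi_k=\phi_{k+1}=1$ on $\spt g_k$. If $k'\ge k+2$, then $\phi_k$ and $\phi_{k'}$ have disjoint supports, because some coordinate other than $l(k)$ and $l(k')$ has different levels at the two corners. Lemma~\ref{L3} gives
\begin{equation}\label{est}
\begin{aligned}
&\PP^*\le CN_j^2\Xi_k\ \text{ on }\spt\phi_k,&&\PP^*\le CN_j\Xi_k\ \text{ on }\spt\omega_k,\\
&[\PP^*1_{\spt f_k}]\le CN_j^4\,\Xi_k^{-1},&&[\PP^*1_{\spt\phi_k}]\le CN_j^8\,\Xi_k^{-1+\rho/4},\\
&[g_k\PP^*]\le C(\log N_j)^n(N_j\Xi_k)^{-1}.
\end{aligned}
\end{equation}
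For the fourth bound we used $\ell_r^2\log N_r\le CN_r^{9/\gamma}\le CN_r^{\rho/4}$.

Set $\lambda_k:=\Xi_k^\vartheta$, $\kappa_k:=\pi/(2(t_j-t_{j-1}))$ and
\[
u_k^\pm:=\lambda_kf_k\,e^{\pm\i\kappa_kx_l}\,\PP,\qquad
\tau_k^\pm:=\frac{\phi_k}{2\lambda_k}\,e^{\pm\i\kappa_kx_l}\,\PP .
\]
Then
\begin{equation}\label{Lu}
\begin{aligned}
\L_lu_k^\pm&=\pm\i\kappa_ku_k^\pm+\lambda_k(g_{k-1}-g_k)e^{\pm\i\kappa_kx_l}\PP,\\
\L_l\tau_k^\pm&=\pm\i\kappa_k\tau_k^\pm+\frac{\partial_{x_l}\phi_k}{2\lambda_k}e^{\pm\i\kappa_kx_l}\PP .
\end{aligned}
\end{equation}

Let $K\ge2n$ be a multiple of $n$, to be fixed in Step 3 independently of $J$. We take $\RR^m$ to consist of $K$ \emph{slots}, each made of two copies of $\mathbb C^3$ labelled $\pm$. The index $k$ uses the slot $k$ mod $K$, and this slot determines $l$. Let $U^J$ be the sum over $1\le k\le k_J$ of the maps $(u_k^\pm,\nabla_{z_l}u_k^\pm)$, each placed in its slot. Let $V^J$ be the corresponding sum of the maps $(\tau_k^\pm,\nabla_{y_l}\tau_k^\pm)$. Let $B$ be the sum of the forms $B_l$ over all slots and both signs.

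\subsection*{Step 2: Decomposition of the gradients}
We split $\nabla U^J=\sum S_k+\sum T_k$ and $\nabla V^J=\sum R_k$ as follows.

The \emph{corner piece} $S_k$, $0\le k\le k_J$, has nonzero entries only in the positions $\partial_{x_{l(k)}}U_0$ of the slot $k$ and $\partial_{x_{l(k+1)}}U_0$ of the slot $k+1$. These entries are, respectively,
\[
-\lambda_kg_ke^{\pm\i\kappa_kx_{l(k)}}\PP\qquad\text{and}\qquad\lambda_{k+1}g_ke^{\pm\i\kappa_{k+1}x_{l(k+1)}}\PP .
\]
The first is omitted if $k=0$, and the second if $k=k_J$.

The \emph{side piece} $T_k$ is the gradient of the $k$-th summand of $U^J$, minus the entries just assigned to $S_{k-1}$ and $S_k$.

Finally $R_k:=1_{D_k}\nabla V^J$, where $D_k:=\spt\phi_k\setminus\spt\phi_{k+1}$ for $k<k_J$ and $D_{k_J}:=\spt\phi_{k_J}$. Only the summands $k-1$ and $k$ appear in $R_k$.

To each piece with $k\ge1$ we attach a function $h$ and a weight $M$. With $A_k:=\Xi_kN_j^{-2}$, they are
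\begin{align*}
S_k:&\quad h=\frac{g_k\PP^*}{CN_j\Xi_k},&&M=(N_j\Xi_k)^2N_{j-2}^{-1/2};\\
T_k:&\quad h=\frac{1_{\spt f_k}\PP^*}{CN_j^2\Xi_k},&&M=\Xi_k^2N_j^{-3};\\
R_k:&\quad h=1_{D_k}\min\{1,\PP^*/A_k\},&&M=\Xi_k^{2-\rho}.
\end{align*}
For $S_0$ we take $h=g_0\PP^*/C$ and $M=1$. By \eqref{est} we can choose $C$ so that $0\le h\le1$ in all cases. By \eqref{est} and \eqref{Xi}, the products $M[h]$ are bounded, respectively, by
\begin{equation}\label{sum}
C(\log N_j)^nN_{j-2}^{-1/2},\qquad CN_j^{-1},\qquad C\Xi_k^{-\rho/2},
\end{equation}
and for $S_0$ by $C$. These bounds are summable in $k$. We also have $N_j\le\Xi_k^{2-\rho}\le M\le N_j^{2n}$ for $k\ge1$, and
\[
|S_k|\le ChN_j^2\,\Xi_k^{1+\vartheta},\qquad|T_k|\le ChN_j^2\,\Xi_k^{1+\vartheta},\qquad|R_k|\le ChN_j^3\,\Xi_k^{1-\vartheta},
\]
each with its own $h$.

We call the pieces of index $k_J$ \emph{terminal}. For each $k$ and each of the three types, take the convex hull of the values of $\pm(\text{piece})/h$ at all points where $h>0$ and for all depths $J$ with $k_J>k$. The types $S$ and $T$ give a family $\{\C_\nu\}$, and the type $R$ gives a family $\{\C'_\mu\}$. By \eqref{theta} and \eqref{Xi}, the quantities $|\xi|^p$ and $|\zeta|^q$ are at most $C\Xi_k^{2-3\rho/2}$ on these sets. So \eqref{size} holds for small $\beta$. The same size bounds hold for the terminal pieces.

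\subsection*{Step 3: Proof of \eqref{pair}}
We pair $S_k$ or $T_k$ at a point $X$ with $R_{k'}$ at a point $X'$, possibly for different depths. Let $h,M$ belong to the first piece and $h',M'$ to the second. By bilinearity it suffices to bound the result by $Chh'\max\{M,M'\}^{1-\beta}$. The result is zero unless the two pieces share a slot.

\emph{Distant indices.} If the pieces share a slot and $k'\notin\{k,k+1,k+2\}$, then $|k-k'|\ge K-2$. Given $\epsilon>0$, we can therefore fix $K$ so large that $\min\{M,M'\}\le\max\{M,M'\}^\epsilon$. By the size bounds, the pairing is then at most
\[
Chh'\max\{M,M'\}^{\epsilon+1/\min\{p,q\}} .
\]
This is enough if $\epsilon$ is small.

From now on $k'\in\{k,k+1,k+2\}$. For $S_0$ the size bounds suffice, so let $k\ge1$. By \eqref{Xi} we have $A_{k'}\le\Xi_k$. The definition of $h'$ then gives
\begin{equation}\label{hprime}
\min\{\PP^*(X'),E\}\le h'E\quad\text{for all }E\ge\Xi_k\text{ and }x'\in D_{k'} .
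\end{equation}

\emph{Side pieces.} Apply Lemma~\ref{L2} and \eqref{Lu}. The terms in $\kappa_k$ cancel, and the terms in $g_{k-1}$ and $g_k$ have been moved to the corner pieces. Only the product of $u_k^\pm(X)$ with the term containing $\partial_{x_l}\phi_k(x')$ remains. By \eqref{est} and \eqref{hprime},
\[
|B(T_k(X),R_{k'}(X'))|\le Chh'\frac{(N_j^2\Xi_k)^2}{\Lambda_j}=Chh'\frac M{N_j}\le Chh'M^{1-\frac1{2n}} .
\]

\emph{Corner pieces.} Summing over the two signs, we find
\begin{equation}\label{corner}
B(S_k(X),R_{k'}(X'))=1_{D_{k'}}(x')\,g_k(x)\operatorname{Re}\big(\PP(X)\overline{\PP(X')}\big)\,\Gamma,
\end{equation}
where
\[
\Gamma:=\phi_{k+1}(x')c_{k+1}-\phi_k(x')c_k,\qquad c_k:=\cos\big(\kappa_k(x_{l(k)}-x'_{l(k)})\big).
\]
We may assume that $x\in\spt g_k$. Let $\hat l:=l(k+1)$, and let $\hat\jmath\in\{j-1,j\}$ be the level of this coordinate at the $k$-th corner, so that $j(k+1)=\hat\jmath+1$. Write
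\[
\Gamma=\omega_k\,(c_{k+1}-c_k)-(\phi_k-\omega_k)\,c_k+(\phi_{k+1}-\omega_k)\,c_{k+1},
\]
with the cut-off functions evaluated at $x'$. We claim that each of the three terms, multiplied by $|\PP(X')|$, is at most $CN_j\Xi_k/N_{j-2}$.

On $\spt\omega_k$ we have $|\PP|\le CN_j\Xi_k$, and both cosines differ from $1$ by at most $C(\ell_j/t_j+\ell_{\hat\jmath}/t_{\hat\jmath+1})\le C/N_{j-2}$. This settles the first term.

Where $\phi_k\ne\omega_k$, we have $|x'_l-t_j|\ge\ell_j$ and $|x'_l|\le2\Lambda_j$. Lemma~\ref{L3}\,(c) in the coordinate $l$ and Lemma~\ref{L3}\,(b) in the others give $|\PP(X')|\le CN_j\Xi_k/N_{j-1}$. This settles the second term.

Where $\phi_{k+1}\ne\omega_k$, we have $|x'_{\hat l}-t_{\hat\jmath}|\ge\ell_{\hat\jmath}$ and $|x'_{\hat l}|\le2\Lambda_{\hat\jmath+1}$. Since $|x_{\hat l}-t_{\hat\jmath}|\le1$, the choice of $\kappa_{k+1}$ gives
\[
|c_{k+1}|\le C\,\frac{1+|x'_{\hat l}-t_{\hat\jmath+1}|}{t_{\hat\jmath+1}} .
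\]
Thus the cosine hides the next focus. Lemma~\ref{L3}\,(d) and (b) give $|\PP(X')c_{k+1}|\le CN_j\Xi_k/N_{\hat\jmath-1}$, and the claim follows.

Since also $|\Gamma|\le2$, we deduce from \eqref{hprime} that
\[
|B(S_k(X),R_{k'}(X'))|\le Chh'\frac{(N_j\Xi_k)^2}{N_{j-2}}=Chh'\frac M{N_{j-2}^{1/2}}\le Chh'M^{1-\frac1{4n\gamma^2}} .
\]
This proves \eqref{pair}. Lemma~\ref{L1} now provides $G_1$ and $G_2$, independent of $J$, which satisfy (i) and (ii).

\subsection*{Step 4: The flux}
Let $\xi^J$ and $\zeta^J$ be $\nabla U^J$ and $\nabla V^J$ with the terminal pieces removed. We evaluate $B(\xi^J,\zeta^J)$ with $X=X'$. Pieces with distant indices have disjoint supports. The side pieces give zero because $f_k\,\partial_{x_l}\phi_k=0$. The corner pieces with $k\ge1$ give zero because $\Gamma=0$ on $\spt g_k$. Only $S_0$ remains, and so
\begin{equation}\label{flux}
[B(\xi^J,\zeta^J)]=[g_0|\PP|^2]=1 .
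\end{equation}
Moreover $[\xi^J]=[\zeta^J]=0$, because of the factor $e^{\i s}$.

\subsection*{Step 5: Superposition and passage to the limit}
Consider a Poisson process $\{X_b\}$ on the quotient of $\RR^d$ by the periods in $(s,z)$, with intensity measure given by $[\,\cdot\,]$. Set
\[
(U_J,V_J):=\sum_b(U^J,V^J)(\cdot-X_b),\qquad(\xi_J,\zeta_J):=\sum_b(\xi^J,\zeta^J)(-X_b).
\]
The sums are locally finite, and $(U_J,V_J)$ is a smooth stationary field on $\RR^d$.

We have $\xi_J\in\sum\theta_\nu\C_\nu$ with $\theta_\nu:=\sum_bh_\nu(-X_b)$, and similarly for $\zeta_J$. By \eqref{Gup}, \eqref{sum}, \eqref{flux} and Appendix~A.1,
\begin{equation}\label{bounds}
\EE\big[G_1(\xi_J)+G_2(\zeta_J)\big]\le C,\qquad\EE\,B(\xi_J,\zeta_J)=1 .
\end{equation}
Each terminal piece satisfies $[|\text{piece}|]\le CM^{1/\min\{p,q\}}[h]$. Since $M[h]\le C$ and $M\to\infty$,
\begin{equation}\label{term}
\EE\,\big|(\nabla U_J,\nabla V_J)(0)-(\xi_J,\zeta_J)\big|\to0\quad\text{as }J\to\infty .
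\end{equation}

By \eqref{theta} we have $|\vartheta|<1-2\rho$. Hence \eqref{est} and \eqref{Xi} give, for $|\beta|\le d+2$,
\[
\EE\,|\partial^\beta(U_J,V_J)|\le C\sum_kN_j^8\,\Xi_k^{|\vartheta|-1+\rho/4}\le C .
\]
By the Sobolev embedding the laws of $(U_J,V_J)$ are tight in $C^1_{\rm loc}$. Let $(U,V)$ be a limit in law along a subsequence. It is stationary and integrable. By \eqref{term}, $(\xi_J,\zeta_J)$ converges in law to $(\nabla U,\nabla V)(0)$.

By (ii) and \eqref{bounds}, the variables $B(\xi_J,\zeta_J)$ are uniformly integrable. Therefore $\EE\,B(\nabla U,\nabla V)=1$. Fatou's lemma gives $\EE[G_1(\nabla U)+G_2(\nabla V)]<\infty$. Some ergodic component of the law of $(U,V)$ then satisfies (iii).\hfill$\blacksquare$

\section{Proof of Proposition~\ref{P2}}\label{S5}

In this section $p:=d-1\ge2$ and $r_i:=2^{-i}$. Extend the $u_k$ to $\RR^d$ so that they are bounded in $W^{1,p}$ and tend to $0$ in $L^p$. By (C) there are $\varrho,C_t>0$ such that
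\begin{equation}\label{conv}
G(t\zeta+e)\le G(\zeta)+C_t\quad\text{and}\quad G(t\xi+e)\le C_t\qquad\text{for all }\zeta\text{ and all }|e|\le2\varrho .
\end{equation}
We omit the index $k$. Let $\eta\ge0$ be an even mollifier supported in the unit ball, and set
\[
g:=1_YG(\xi+\nabla u),\quad u^i:=u*\eta_{r_i},\quad w_i:=u^{i+1}-u^i,\quad w_i^*(x):=\sup_{B(x,r_i)}|w_i| .
\]
Let $j_0,n_0$ be large integers, $h:=r_{j_0}$, $Y_h:=]h,1-h[^d$, $K:=n_0+5$ and $i_0:=j_0+K$. Let $\Sigma_i:=\{y:\fint_{B(y,r_i)}g\ge\lambda\}$, where $\lambda$ is so large that $\Sigma_{i_0}=\emptyset$ for all $k$.

\subsection*{Step 1: Nested cut-off functions}
Let $\operatorname{dist}_i$ be the distance in which a path has length $\int ds/(\varrho^{-1}|w_i|+4r_i)$. Starting from $E_{i_0}:=\RR^d\setminus Y_h$, define
\[
\chi_i:=\min\{1,\operatorname{dist}_i(\cdot,E_i)\},\qquad E_{i+1}:=\{\chi_i<1\}\cup\Sigma_{i+1},\qquad E:=\bigcup_iE_i .
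\]
Then $|\nabla\chi_i||w_i|\le\varrho$, and $E_{i+1}$ contains the open $4r_i$-neighbourhood of $E_i$. Choose $\chi\in C_c^\infty(Y)$ equal to $1$ on $Y_h$, and set
\[
\varphi:=\chi u^{i_0}+\sum_{i\ge i_0}\chi_iw_i .
\]
The series converges in $L^p$, and $\varphi=u$ a.e. outside $E$. On $E_{i_0}$ we have $\varphi=\chi u^{i_0}$, so $|\nabla\varphi|\le\varrho$ there for large $k$. For a.e. $x\in E_{i+1}\setminus E_i$,
\begin{equation}\label{grad}
\xi+\nabla\varphi(x)=\int(\xi+\nabla u)\,d\nu_x+w_i\otimes\nabla\chi_i(x),
\end{equation}
where $\nu_x$ is the probability measure with density $\big((1-\chi_i(x))\eta_{r_i}+\chi_i(x)\eta_{r_{i+1}}\big)(x-\cdot)$. Since $x\notin\Sigma_i$, we have $\int g\,d\nu_x\le C\lambda$. By Jensen's inequality and coercivity, the partial sums of the series are uniformly Lipschitz. So $\varphi\in W_0^{1,\infty}(Y;\RR^m)$, and by \eqref{conv}
\begin{equation}\label{lam}
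G\big(t(\xi+\nabla\varphi)\big)\le C\lambda+C_t\quad\text{a.e. in }E\cap Y_h .
\end{equation}

If $x\in E_{i+1}$ and $y\in B(x,r_i)$, then $B(y,r_{i+2})\subset E_{i+2}$. Hence the measures $\nu_x$ charge only $E$, and a given $y$ is charged for at most two values of $i$. It follows that, for every Borel $f\ge0$,
\begin{equation}\label{overlap}
\int_{E\cap Y_h}\int f\,d\nu_x\,dx\le C\int_{E\cap Y}f\,dy .
\end{equation}

\subsection*{Step 2: The set $E\cap Y$ is small}
Call $j\ge j_0$ \emph{bad for $x$} if, for some $i\ge j+5$, a path of $\operatorname{dist}_i$-length at most $1$ crosses the annulus $B(x,r_j)\setminus B(x,r_j/2)$.

The part of such a path where $|w_i|\le\varrho r_j/8$ has Euclidean length at most $r_j/4$. So the radii attained by the rest of the path fill a set of measure at least $r_j/4$. We can therefore find $cr_j/r_i$ disjoint balls of radius $r_i$ in $B(x,2r_j)\cap\{w_i^*\ge\varrho r_j/8\}$. Thus the number of bad indices is at most
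\[
n(x):=C\sum_{i,j}r_j^{-1}r_i^{1-d}\,\big|B(x,2r_j)\cap\{w_i^*\ge\varrho r_j/8\}\big| .
\]
We integrate in $x$ and use $p=d-1$ together with Appendix~A.2:
\[
\int n\,dx\le C\sum_ir_i^{-p}\sum_jr_j^p\,\big|\{w_i^*\ge\varrho r_j/8\}\big|\le C\varrho^{-p}\sum_ir_i^{-p}\|w_i^*\|_p^p\le C\varrho^{-p}\|\nabla u\|_p^p .
\]

Let $x\in Y_{2h}$ satisfy $n(x)\le n_0$ and $\mathcal Mg(x)<2^{-d(K+1)}\lambda$, where $\mathcal M$ is the maximal function. Then $\Sigma_i\cap B(x,r_{i-K})=\emptyset$ for every $i\ge i_0$. Set $j_{i_0}:=j_0$. Given $j_i$, let $j$ be the first index $\ge j_i$ which is not bad, and set $j_{i+1}:=j+1$. Then
\[
i-K\le j_i\le j\le j_0+(i-i_0)+n_0=i-5 .
\]
Suppose that $E_i$ misses $B(x,r_{j_i})$, which is true for $i=i_0$. Since $j$ is not bad, $\chi_i=1$ on $B(x,r_{j+1})$. So $E_{i+1}$ misses $B(x,r_{j_{i+1}})$. By induction $x\notin E$. The maximal inequality now gives, uniformly in $k$,
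\begin{equation}\label{small}
|E\cap Y|\le Ch+\frac{C\varrho^{-p}}{n_0}+\frac{C2^{dK}}\lambda .
\end{equation}

\subsection*{Step 3: The energy on $E$}
By Appendix~A.3 there are, along a subsequence, sets $A_k\subset Y$ with $|A_k|\to0$ such that the functions $g_k1_{Y\setminus A_k}$ are equi-integrable. By H\"older's inequality $\int_{A_k}|\xi+\nabla u_k|\to0$. So, by \eqref{overlap}, the set of $x\in E\cap Y_h$ where $\int_{A_k}|\xi+\nabla u_k|\,d\nu_x>\varrho$ has measure $o(1)$. On this set we use \eqref{lam}. On the rest of $E\cap Y_h$, \eqref{grad}, \eqref{conv} and Jensen's inequality give
\[
G\big(t(\xi+\nabla\varphi_k)\big)\le\int_{Y\setminus A_k}g_k\,d\nu_x+G(0)+C_t .
\]
On $Y\setminus Y_h$ we use the second inequality in \eqref{conv}. Applying \eqref{overlap} again, we obtain
\[
\int_{E\cap Y}\Big(1+G\big(t(\xi+\nabla\varphi_k)\big)\Big)dx\le(1+G(0)+C_t)|E\cap Y|+C\int_{E\cap Y\setminus A_k}g_k\,dx+o(1).
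\]
Choose $j_0$ and $n_0$ large, and then $\lambda$ large. By \eqref{small} and equi-integrability, the right-hand side is at most $\delta$ for large $k$.\hfill$\blacksquare$

\section{Proofs of Theorems~\ref{T1} and~\ref{T2}}\label{S6}

In both proofs we use Proposition~\ref{P1}. By (ii), for each $\lambda>0$ there is $C_\lambda$ with
\begin{equation}\label{young}
\lambda|B(\xi,\zeta)|\le\tfrac12G_1(\xi)+\tfrac12G_2(\zeta)+C_\lambda .
\end{equation}
Set $U_\eps:=\eps U(\cdot/\eps)$ and $V_\eps:=\eps V(\cdot/\eps)$. By the ergodic theorem, almost surely $(U_\eps,V_\eps)\to0$ in $L^1(\Omega)$. Moreover $U_\eps$ is bounded in $W^{1,p}$ and $V_\eps$ is bounded in $W^{1,q}$. So they converge to $0$ weakly in these spaces, and strongly in $L^p$ and $L^q$ respectively.

\subsection*{Proof of Theorem~\ref{T1}}
Take $q=p$, which is allowed because $p<2$. On $\MM^{2m\times d}$ set $G(\xi,\zeta):=G_1(\xi)+G_2(\zeta)$, $\mathcal N:=-\lambda B$ and $C_0:=C_\lambda$, where $\lambda$ is so large that
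\[
\EE\,G(\nabla U,\nabla V)<\lambda\,\EE\,B(\nabla U,\nabla V).
\]
By \eqref{young}, $\frac12G\le W\le\frac32G+2C_0$, which gives (H$_1$) and (H$_2$). For $F\in\MM^{2m\times d}$ and $t\in[0,1[$ we have $G(tF)\le G(F)$ and $|\mathcal N(tF)-\mathcal N(F)|\le C(1-t)(1+W(F))$. This gives (H$_3$).

Let $\varphi\in W^{1,p}_0(kY;\RR^{2m})$ satisfy $G(F+\nabla\varphi)\in L^1$. Extend it by zero and mollify it. By Jensen's inequality the values of $G$ along the mollifications are locally equi-integrable, and hence so are those of $\mathcal N$. Since $\mathcal N$ is a null Lagrangian, it follows that $\fint_{kY}\mathcal N(F+\nabla\varphi)=\mathcal N(F)$. With Jensen's inequality for $G$, this gives $\H W=W$. Since $W$ is continuous, (i) follows.

Finally, by the ergodic theorem, almost surely
\[
\fint_\Omega W(\nabla U_\eps,\nabla V_\eps)dx\to\EE\,G(\nabla U,\nabla V)-\lambda\,\EE\,B(\nabla U,\nabla V)+C_0<C_0=W(0).
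\]
This proves (ii).\hfill$\blacksquare$

\subsection*{Proof of Theorem~\ref{T2}}
Take $q>1$ with $\frac1p+\frac1q>1$, and let $G:=G_1$. Define $\sigma$ by $\sigma(x):\xi=B(\xi,\nabla V(x))$. It is continuous and divergence free, since $B$ is a null Lagrangian. Choose $\lambda$ such that
\[
\EE\big[G(\nabla U)-\lambda\sigma:\nabla U\big]\le-3 .
\]
The field $c:=\frac12G_2(\nabla V)+C_\lambda$ is integrable, and $\lambda|\sigma:\xi|\le\frac12G(\xi)+c$ by \eqref{young}. Choose $C_0$ such that
\[
\EE\big[\big(\tfrac12G(\nabla U)+c\big)1_{\{c>C_0\}}\big]\le1,
\]
and set $b:=-\lambda\sigma1_{\{c\le C_0\}}$. This field is bounded by Proposition~\ref{P1}\,(i), and $\frac12G\le W\le\frac32G+2C_0$.

On the one hand $\EE\,W(\cdot,\nabla U)\le C_0-2$. Using the sequence $U_\eps$, we get $I_+(0)\le(C_0-2)|\Omega|$ almost surely.

On the other hand $W(x,\xi)\ge C_0-\lambda\sigma(x):\xi-c1_{\{c>C_0\}}(x)$, and $\int\sigma:\nabla\varphi=0$ for $\varphi\in W^{1,p}_0(LY;\RR^m)$. By the ergodic theorem, the lower limit in the statement is at least $C_0-1$.\hfill$\blacksquare$

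\section{Proof of Theorem~\ref{T3}}\label{S7}

Let $\bar a:=\int_Ya$. Jensen's inequality gives $c_1G\le\H W\le c_2(1+G)$. By (H$_3$), applied to test functions, $\H W(t\xi)\le\H W(\xi)+\Delta(t)(\bar a+\H W(\xi))$. Replacing $(t,\xi)$ by $(t/s,s\xi)$ and letting $s\to1$, we get
\begin{equation}\label{ru}
\H W(t\xi)\le(1+\Delta(t))\,\widehat{\H W}(\xi)+\Delta(t)\,\bar a .
\end{equation}

\subsection*{Step 1: Lower bound}
We use the blow-up method of \cite{FM}. Let $u_\eps\to u$ in $L^p$ with bounded energy along a sequence. Then $\nabla u\in\overline\GG$ a.e., because $\overline\GG$ is closed and convex. We may assume that the measures $W(\cdot/\eps,\nabla u_\eps)dx$ converge weakly-$*$ to a measure whose absolutely continuous part has density $f$. It suffices to show that $f(x_0)\ge\widehat{\H W}(\xi)$ for a.e. $x_0$, where $\xi:=\nabla u(x_0)$.

For a.e. $x_0$, a diagonal argument gives $\rho_k\to0$ and $\eps_k/\rho_k\to0$ such that the functions
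\[
v_k(y):=\frac{u_{\eps_k}(x_0+\rho_ky)-u(x_0)}{\rho_k}-\xi y,\qquad W_k(y,\cdot):=W\Big(\frac{x_0+\rho_ky}{\eps_k},\cdot\Big)
\]
satisfy $v_k\to0$ in $L^p(Y)$ and $\int_YW_k(y,\xi+\nabla v_k)dy\to f(x_0)$.

Let $\varphi_k$ be given by Proposition~\ref{P2} applied to $v_k$. Rescale $t\varphi_k$ to a cube of side $\rho_k/\eps_k$, and extend it by zero to a lattice cube whose side is larger by at most $2$. Since $G(t\xi)<\infty$, the definition of $\H W$ together with (H$_1$) and (H$_3$) gives
\[
\H W(t\xi)\le\liminf_{k\to\infty}\int_YW_k\big(y,t(\xi+\nabla\varphi_k)\big)dy\le(1+\Delta(t))f(x_0)+\Delta(t)\bar a+c_2\delta .
\]
We let $\delta\to0$ and $t\to1$.

\subsection*{Step 2: Upper bound}
Let $v$ be piecewise affine with finitely many pieces and with gradient in $\GG$. Fill each piece with rescaled copies of an almost optimal test function for $\H W$, leaving $v$ unchanged on a remainder of vanishing measure. This gives
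\begin{equation}\label{up}
I_+(v)\le\int_\Omega\H W(\nabla v)dx .
\end{equation}
The same construction on $Y$ gives $\H W(\xi)\le\int_Y\H W(\nabla v)$ whenever $v=\xi x$ on $\partial Y$. For $\xi$ near $\xi_0\in\inte(\GG)$, we can take $\nabla v$ equal to $\xi_0$ on most of $Y$ and close to $\xi_0$ elsewhere. So $\H W$ is upper semicontinuous on $\inte(\GG)$. By interpolation and the lower semicontinuity of $I_+$, \eqref{up} extends to every $v\in C^\infty(\overline\Omega;\RR^m)$ with $\nabla v(\overline\Omega)\subset\inte(\GG)$.

Now let $\int_\Omega\widehat{\H W}(\nabla u)<\infty$, and let $t<t'<1$ be close to $1$. By \eqref{ru}, $G(t'\nabla u)\in L^1(\Omega)$. Dilation and mollification give smooth maps $u_n\to u$ in $W^{1,p}$, with $\nabla u_n\to\nabla u$ a.e., such that the functions $G(t'\nabla u_n)$ are equi-integrable. Then $t\nabla u_n$ and $t\nabla u$ take values in $\inte(\GG)$. By \eqref{up} for $tu_n$, Fatou's lemma and \eqref{ru},
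\[
I_+(tu)\le\int_\Omega\H W(t\nabla u)dx\le(1+\Delta(t))\int_\Omega\widehat{\H W}(\nabla u)dx+\Delta(t)\,\bar a\,|\Omega| .
\]
We let $t\to1$ and use once more the lower semicontinuity of $I_+$.\hfill$\blacksquare$

\section*{Appendix}

\subsection*{A.1. Poisson sums}
Let $\{X_b\}$ be a Poisson process with intensity $\mu$. For a bounded $f$ whose support has finite measure, write $\Sigma f:=\sum_bf(X_b)$. Then
\[
\EE\,\Sigma f=\int f\,d\mu,\qquad\EE[\Sigma f\,\Sigma g]=\int fg\,d\mu+\int f\,d\mu\int g\,d\mu ,
\]
and the $k$-th cumulant of $\Sigma f$ is $\int f^kd\mu$. In particular, if $0\le h\le1$ and $P\ge1$ is an integer, then $\EE(\Sigma h)^P\le C_P\big(\int h\,d\mu+(\int h\,d\mu)^P\big)$.

\subsection*{A.2. A Littlewood--Paley inequality}
With the notation of Sect.~\ref{S5}, for $2\le p<\infty$,
\[
\sum_ir_i^{-p}\|w_i^*\|_p^p\le C\|\nabla u\|_p^p .
\]
Indeed, since $\eta$ is even, each $r_i^{|\beta|-1}\partial^\beta w_i$ has the form $k_{r_i}*\nabla u$, with $k\in C_c^\infty$ of mean zero. The map $f\mapsto(k_{r_i}*f)_i$ is bounded from $L^p$ to $\ell^p(L^p)$ for $p=2$ by Plancherel's theorem, and trivially for $p=\infty$. The intermediate cases follow by interpolation. Finally, by the Sobolev embedding, $w_i^*(x)\le C\sum_{|\beta|\le d}r_i^{|\beta|}\fint_{B(x,2r_i)}|\partial^\beta w_i|$.

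\subsection*{A.3. Biting lemma}
If $\{g_k\}$ is bounded in $L^1(Y)$, then along a subsequence there are sets $A_k$ with $|A_k|\to0$ such that $\{g_k1_{Y\setminus A_k}\}$ is equi-integrable.

\begin{thebibliography}{99}
\bibitem{AF} E. Acerbi, N. Fusco, Semicontinuity problems in the calculus of variations, \emph{Arch. Rational Mech. Anal.} 86 (1984), 125--145.
\bibitem{AM} O. Anza Hafsa, J.-P. Mandallena, Homogenization of nonconvex integrals with convex growth, \emph{J. Math. Pures Appl.} 96 (2011), 167--189.
\bibitem{AMZ} O. Anza Hafsa, J.-P. Mandallena, H. Zorgati, Homogenization of unbounded integrals with quasiconvex growth, arXiv:1307.1852.
\bibitem{BM} J. M. Ball, F. Murat, $W^{1,p}$-quasiconvexity and variational problems for multiple integrals, \emph{J. Funct. Anal.} 58 (1984), 225--253.
\bibitem{Br} A. Braides, Homogenization of some almost periodic coercive functional, \emph{Rend. Accad. Naz. Sci. XL} 9 (1985), 313--322.
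\bibitem{BC} M. Briane, J. Casado-D\'iaz, A new div-curl result. Applications to the homogenization of elliptic systems and to the weak continuity of the Jacobian, \emph{J. Differential Equations} 260 (2016), 5678--5725.
\bibitem{DG} M. Duerinckx, A. Gloria, Stochastic homogenization of nonconvex unbounded integral functionals with convex growth, \emph{Arch. Ration. Mech. Anal.} 221 (2016), 1511--1584.
\bibitem{Fe} C. Fefferman, The multiplier problem for the ball, \emph{Ann. of Math.} 94 (1971), 330--336.
\bibitem{FM} I. Fonseca, S. M\"uller, Quasi-convex integrands and lower semicontinuity in $L^1$, \emph{SIAM J. Math. Anal.} 23 (1992), 1081--1098.
\bibitem{KT} N. H. Katz, T. Tao, Bounds on arithmetic projections, and applications to the Kakeya conjecture, \emph{Math. Res. Lett.} 6 (1999), 625--630.
\bibitem{Ma} J. Mal\'y, Weak lower semicontinuity of polyconvex integrals, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 123 (1993), 681--691.
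\bibitem{Mu87} S. M\"uller, Homogenization of nonconvex integral functionals and cellular elastic materials, \emph{Arch. Rational Mech. Anal.} 99 (1987), 189--212.
\bibitem{Mu99} S. M\"uller, A sharp version of Zhang's theorem on truncating sequences of gradients, \emph{Trans. Amer. Math. Soc.} 351 (1999), 4585--4597.
\bibitem{RS} M. Ruf, M. Sch\"affner, New homogenization results for convex integral functionals and their Euler--Lagrange equations, \emph{Calc. Var. Partial Differential Equations} 63 (2024).
\end{thebibliography}
\end{document}
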